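\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\He}{\mathrm{He}}

\title{On the MMSE conjecture for subgaussian inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Wu, Shamai and Verd\'u conjectured that the minimum mean-square error
(MMSE) in Gaussian noise, as a function of the signal-to-noise ratio,
determines the input law up to translation and reflection. Within the class
of subgaussian laws, we prove this for every discrete input, for every
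symmetric input, and for every smooth density on a compact interval with
distinct positive end values. For an arbitrary subgaussian input we show that
the MMSE determines the modulus of the characteristic function. No condition
on cumulants is needed. The proofs rest on a Lagrange representation of the
MMSE and on an infinite expansion in iterated integrals, which we continue
into the complex plane.
\end{abstract}

\section{Introduction}

Let $X$ be a real random variable and $N\sim\mathcal N(0,1)$ an independent
noise. The error
$\mmse(X,s)=\E[(X-\E[X\mid\sqrt sX+N])^2]$
has a well known expansion at low signal-to-noise ratio $s$. If $X$ is
standardized and has all its moments, it begins with
\begin{equation}\label{eq:low}
\mmse(X,s)=1-s+\big(2-\E[X^3]^2\big)\frac{s^2}{2}+O(s^3).
\end{equation}
Call $X$ and $Y$ \emph{congruent} if $Y$ has the law of $X+c$ or of $-X+c$
for some $c\in\R$. Congruent inputs have the same MMSE. The \emph{MMSE
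conjecture} of Guo, Wu, Shamai and Verd\'u \cite{GWSV} is the converse
statement. By the identity of \cite{GSV}, it amounts to asking whether the
entropy along the heat flow determines the initial law.

Progress has come from the algebra of the coefficients in \eqref{eq:low}.
Ledoux \cite{Led} showed that the $n$th derivative at zero equals
$-\kappa_{n+1}^2$ plus a polynomial in the lower cumulants
$\kappa_2,\dots,\kappa_n$. Thus one sign is lost at each order. He deduced
the conjecture among moment-determinate laws with non-negative cumulants.
Mansanarez, Poly and Swan \cite{MPS} computed further terms of these
polynomials. They treat symmetric moment-determinate inputs under a
hypothesis on the whole sequence of cumulants: positivity, alternation of
signs, or non-vanishing of certain quadratic expressions. Their criteria
apply to the uniform and Rademacher laws, and to almost every symmetric law
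with finite support. They are not known to apply to all symmetric three-point
laws, and neither paper treats a general asymmetric finite alphabet.

\medskip\noindent\textbf{Notation:}
We call $X$ \emph{subgaussian} if $\E[e^{\epsilon X^2}]<\infty$ for some
$\epsilon>0$. Then $m_X(z)=\E[e^{zX}]$ is entire of order at most $2$, and
$n_X(\zeta)\ge0$ denotes its order of vanishing at $\zeta$. We write
$\varphi_X(\tau)=m_X(i\tau)$, and $X_1,X_2$ for independent copies of $X$.
\emph{Symmetric} means symmetric about some point. The Hermite polynomials
are given by $e^{wt-t^2/2}=\sum_j\He_j(w)t^j/j!$, and $(-1)!!=1$. On functions
of $(s,z)$, a prime denotes $\partial_z$.

\medskip
Our first result recovers the signs of all the even cumulants at once.

\begin{thm}\label{thm:modulus}
Let $X,Y$ be subgaussian with $\mmse(X,\cdot)=\mmse(Y,\cdot)$. Then
$|\varphi_X|=|\varphi_Y|$. Equivalently, $X_2-X_1$ and $Y_2-Y_1$ have the
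same law.
\end{thm}

The modulus of $\varphi_X$ does not determine $X$, because zeros of $m_X$ may
be reflected in the imaginary axis. This is the classical ambiguity of phase
retrieval \cite{Wal}. Our second result removes it for three classes of
inputs.

\begin{thm}\label{thm:main}
Let $X,Y$ be subgaussian with $\mmse(X,\cdot)=\mmse(Y,\cdot)$. Then $X$ and
$Y$ are congruent in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ is symmetric.
\item[(b)] $X$ is discrete or, more generally,
$\limsup_{\tau\to\infty}|\varphi_X(\tau)|=1$.
\item[(c)] $X$ has a density $f$ supported on $[a,b]$, the function $f$ is
absolutely continuous on $[a,b]$, and $f(a),f(b)$ are positive and distinct.
\end{enumerate}
\end{thm}

In particular the conjecture is true for finite alphabets, with arbitrary
positions and weights. Two limits should be stated. First, we do not prove
the conjecture for all subgaussian inputs: outside (a)--(c) we obtain
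Theorem~\ref{thm:modulus} but not congruence. Second, we need $Y$ to be
subgaussian, whereas \cite{Led,MPS} allow heavier tails when their cumulant
conditions hold. We make no claim about heavier tails.

Our formulas resemble two devices in the covariance expansions of Ernst,
Reinert and Swan \cite{ERS}, which build on \cite{Pap}. One is to keep the
Cauchy--Schwarz remainder exactly, in the two-copy form of Lagrange's
identity. The other is to integrate repeatedly against $dh$ for a chosen test
function $h$, which produces the weights $(h(z)-h(x))^k/k!$. We apply such
weights to the posterior variance with $h(z)=z^2/2$, and integrate along
complex paths. Loops around the zeros of $m_X$ then give exact invariants of
the MMSE.

The resulting series is a Borel transform of \eqref{eq:low}. In this respect
the closest work is that of Zhang \cite{Zha}, who characterizes Gaussian
inputs by analyticity of the MMSE at $s=0$. To our knowledge, the link
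between the divergence of \eqref{eq:low} and the zeros of $m_X$ first appears
there, and we claim no priority for it. No result of \cite{Zha} is used
below.

Section~\ref{sec:exp} gives the expansion and the invariants.
Section~\ref{sec:res} explains how the input is read from them and ends with
examples. All proofs are in the Appendix.

\section{An infinite expansion for the MMSE}\label{sec:exp}

Both theorems will be proved under the following weaker hypothesis.

\medskip\noindent\textbf{Assumption A.}
For some $\epsilon>0$, both $\E[e^{\epsilon X^2}]$ and $\E[e^{\epsilon Y^2}]$
are finite. Moreover $\mmse(X,s)-\mmse(Y,s)=O(s^n)$ as $s\downarrow0$, for
every $n$.

\medskip
A \emph{heat solution} is a holomorphic function $M\not\equiv0$ on
$\{|s|<\epsilon\}\times\C$ such that $\partial_sM=-M''/2$. The main example is
\[
M_X(s,z)=\E\big[e^{zX-sX^2/2}\big],\qquad M_X(0,\cdot)=m_X .
\]
Throughout, $s=\sigma^2$. If $m=M(0,\cdot)$, then
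$\partial_s^k\partial_z^lM(0,\zeta)=(-1/2)^km^{(2k+l)}(\zeta)$. Hence Taylor's
formula at $(0,\zeta)$ reads
\begin{equation}\label{eq:hermite}
M(\sigma^2,\zeta+\sigma w)=\sum_{j\ge0}\frac{m^{(j)}(\zeta)}{j!}\,\sigma^j\,\He_j(w).
\end{equation}
In particular $m$ determines $M$. For $c\in\R$, the function
$T_cM(s,z)=e^{cz-c^2s/2}M(s,z-cs)$ is again a heat solution. We have
$T_cM_X=M_{X+c}$ and
\begin{equation}\label{eq:shift}
e^{-z^2/2s}\,T_cM(s,z)=e^{-(z-cs)^2/2s}\,M(s,z-cs).
\end{equation}

\subsection{A Lagrange representation}

\begin{lma}\label{lma:lagrange}
Let $X$ be subgaussian. Where $M_X\ne0$, put
\begin{equation}\label{eq:V}
V_X=M_X''-\frac{(M_X')^2}{M_X}
=\frac{\E\big[(X_2-X_1)^2e^{z(X_1+X_2)-s(X_1^2+X_2^2)/2}\,\mathbb I[X_1<X_2]\big]}{M_X(s,z)} .
\end{equation}
Then $\mmse(X,s)=\E[V_X(s,\sqrt sN)]$ for $s>0$. Write
$V_X=\sum_ks^kv_k(z)=\sum_{k,j}v_{k,j}s^kz^j$ near $(0,0)$. As
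$s\downarrow0$, the MMSE has the asymptotic expansion $\sum_na_ns^n$, where
\begin{equation}\label{eq:an}
a_n=\sum_{k+j=n}(2j-1)!!\,v_{k,2j},\qquad a_0=\Var[X].
\end{equation}
\end{lma}

\subsection{The expansion and its residues}

Let $h(z)=z^2/2$ and define the weights
\[
H_k(x,z)=\frac{(h(z)-h(x))^k}{k!}.
\]
The series $\sum a_ns^n$ may diverge, but these weights turn it into a
convergent one.

\begin{prop}\label{prop:exp}
Let $X$ be subgaussian. For all sufficiently small $z\in\C$,
\begin{equation}\label{eq:exp}
\sum_{k\ge0}\int_0^zH_k(x,z)\big(v_k(x)+v_k(-x)\big)\,dx
=2\sum_{n\ge0}\frac{a_n\,z^{2n+1}}{(2n+1)!!}.
\end{equation}
The series on the left also converges when the integrals are taken along any
path from $0$ which avoids the zeros of $m_Xm_{-X}$. It gives the analytic
continuation along that path.
\end{prop}

The right side of \eqref{eq:exp} depends only on the MMSE, while the left
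side detects the poles of \eqref{eq:V}. For a circle $C$ on which $m_X$ does
not vanish, and small complex $s\neq0$, set
\[
R_X(C,s)=\frac1{2\pi i}\oint_Ce^{-z^2/2s}\,\frac{M_X'(s,z)^2}{M_X(s,z)}\,dz .
\]

\begin{thm}\label{thm:res}
Let Assumption A hold. Let $C$ be a circle and $0<\delta<\epsilon$. Suppose
that none of $M_X,M_{-X},M_Y,M_{-Y}$ vanishes on $\{|s|<\delta\}\times C$.
Then
\begin{equation}\label{eq:res}
R_X(C,s)+R_{-X}(C,s)=R_Y(C,s)+R_{-Y}(C,s),\qquad 0<|s|<\delta .
\end{equation}
\end{thm}

The two terms on one side of \eqref{eq:res} could conceivably cancel. They do
not, because a suitable primitive of $R_X$ counts the zeros inside $C$.

\begin{cor}\label{cor:count}
Under Assumption A, $n_X(\zeta)+n_{-X}(\zeta)=n_Y(\zeta)+n_{-Y}(\zeta)$ for
every $\zeta\in\C$.
\end{cor}

Theorems~\ref{thm:modulus} and~\ref{thm:main}(a) follow from this corollary.
Asymmetric inputs require a closer study of \eqref{eq:res}.

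\section{About the residues in Theorem~\ref{thm:res}}\label{sec:res}

\subsection{General considerations}

Under the heat flow a multiple zero splits according to the roots of a
Hermite polynomial. This is well known, see e.g.\ \cite{Pol}. We need the
corresponding residues as well.

\begin{lma}\label{lma:split}
Let $M$ be a heat solution and $\zeta$ a zero of order $n\ge1$ of
$M(0,\cdot)$. For small $\sigma\ne0$, the zeros of $M(\sigma^2,\cdot)$ near
$\zeta$ are simple. They are given by $n$ holomorphic functions
$z_\eta(\sigma)=\zeta+\eta\sigma+O(\sigma^2)$, indexed by the roots $\eta$ of
$\He_n$. The residue of $e^{-z^2/2s}(M')^2/M$ at $z_\eta$ is
\begin{equation}\label{eq:r}
e^{-z_\eta^2/2s}M'(s,z_\eta)
=\sigma^{n-1}\exp\Big(-\frac{\zeta^2}{2\sigma^2}-\frac{\zeta\eta}{\sigma}\Big)g_\eta(\sigma),
\end{equation}
where $g_\eta$ is holomorphic and $g_\eta(0)\ne0$. If $n=1$ and
$M(0,z)=(z-\zeta)e^{\phi(z)}$ near $\zeta$, then
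\begin{equation}\label{eq:simple}
\log g_0=\phi(\zeta)-\zeta\phi'(\zeta)
+\frac s2\big(\zeta\phi'''(\zeta)-3\phi''(\zeta)\big)+O(s^2).
\end{equation}
\end{lma}

The roots of $\He_n$ are real and simple, and the largest one, $\eta_n$, is
strictly increasing in $n$. We call $z_{\eta_n}$ the \emph{leading zero} of
$M$ at $\zeta$, and its residue \eqref{eq:r} the \emph{leading residue}.

\begin{lma}\label{lma:two}
Let Assumption A hold, with $X$ not symmetric. After possibly replacing $Y$
by $-Y$, there is a point $\zeta$ such that
\[
n_X(\zeta)=n_Y(\zeta)>n_{-X}(\zeta)=n_{-Y}(\zeta),
\]
and $M_X,M_Y$ have the same leading residue at $\zeta$.
\end{lma}

A residue and the trajectory of its zero together form Cauchy data for the
heat equation. This gives the next lemma.

\begin{lma}\label{lma:cauchy}
Suppose that $M_X$ and $M_Y$ have the same leading residue at $\zeta$, and
that their leading zeros satisfy $z_Y=z_X+cs$ for a constant $c\in\R$. Then
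$Y$ has the law of $X+c$.
\end{lma}

\subsection{Moving the circle to high frequencies}

It remains to recover the trajectory. Translating $C$ by $i\tau$ introduces
the factor $e^{-i\tau z/s}$ in each residue. For large $\tau$ this factor
dominates, and it depends only on the position of the zero.

\begin{prop}\label{prop:high}
Let Assumption A hold, let $\tau_j\to+\infty$ and let $\lambda_j>0$. Suppose
that, for each $Z\in\{X,-X,Y,-Y\}$, the functions
$\lambda_jM_Z(s,z+i\tau_j)$ converge locally uniformly to a heat solution
$M_Z^\infty$. Suppose that the largest order of vanishing at a point $\zeta$
among the four functions $M_Z^\infty(0,\cdot)$ is attained by exactly two of
them. Then the leading zeros of these two solutions at $\zeta$ differ by
$cs$, for a constant $c\in\R$.
\end{prop}

In case (b) of Theorem~\ref{thm:main}, the $\tau_j$ can be chosen so that each
$M_Z^\infty$ is a multiple of $M_Z$. Lemmas~\ref{lma:two}
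and~\ref{lma:cauchy} then conclude. In case (c), the proposition shows that
only finitely many zeros can be reflected, and \eqref{eq:simple} shows that
none is.

\subsection{Illustrations}

In these examples, uniqueness is understood among subgaussian inputs.

\begin{exm}[Features determined by the MMSE]
By Theorem~\ref{thm:modulus}, the MMSE determines the diameter of the
support, all even cumulants, the mean difference $\E|X_2-X_1|$ and the sum of
the squared masses of the atoms. By Plancherel's theorem, it also determines
whether $X$ has a square integrable density, and the $L^2$ norm of that
density.
\end{exm}

\begin{exm}[Three-point laws]
The laws
$(1-\lambda^2)\delta_0+\frac{\lambda^2}2(\delta_{1/\lambda}+\delta_{-1/\lambda})$
are covered in \cite{MPS} for almost every $\lambda\in(0,1)$.
Theorem~\ref{thm:main} applies for every $\lambda$.
\end{exm}

\begin{exm}[Sums and differences]
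Let $A,B$ be independent, discrete and subgaussian, with neither of them
symmetric. The characteristic functions of $A+B$ and $A-B$ have the same
modulus, but these inputs are not congruent. By Theorem~\ref{thm:main}(b),
their MMSE functions differ.
\end{exm}

\begin{exm}[Truncated laws]
A Gaussian law conditioned on a compact interval is determined by its MMSE up
to congruence. Case (a) applies if the interval is centred at the mean, and
case (c) applies otherwise. Case (c) also covers truncated exponential laws.
\end{exm}

\appendix
\section{Proofs}

The letter $K$ denotes a finite constant which may change from line to line.
Paths are piecewise smooth.

\begin{proof}[Proof of Lemma~\ref{lma:lagrange}]
To get the second equality in \eqref{eq:V}, replace the indicator by $1/2$,
using symmetry, and expand the square.

Let $\gamma_s$ be the $\mathcal N(0,s)$ density. The observation
$sX+\sqrt sN$ has density $\gamma_s(z)M_X(s,z)$. Given the value $z$, the
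posterior law has density $e^{zx-sx^2/2}/M_X(s,z)$ with respect to the law of
$X$, so its variance is $V_X/M_X$. Hence
$\mmse(X,s)=\int V_X(s,z)\gamma_s(z)\,dz$.

For $s\geq0$ and real $z$ we have
$0\le V_X\le\E[X^2e^{zX}]\le Ke^{Kz^2}$. So, for fixed $r>0$, the region
$|z|>r$ contributes $O(s^n)$ for every $n$. For small $r$, the function $V_X$
is holomorphic in a neighbourhood of $\{|s|\le r,\ |z|\le r\}$. Taylor's
formula and $\E[(\sqrt sN)^{2j}]=(2j-1)!!\,s^j$ give \eqref{eq:an}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
For $k\ge1$ we have $\partial_zH_k=zH_{k-1}$ and $H_k(z,z)=0$. By induction
on $k$,
\[
\int_0^zH_k(x,z)\,x^{2j}\,dx=\frac{(2j-1)!!}{(2j+2k+1)!!}\,z^{2j+2k+1}.
\]
Since $|v_{k,j}|\le K^{k+j+1}$, we may sum over $j,k$ in any order for small
$z$. This proves \eqref{eq:exp}.

Let $F$ be a compact set free of zeros of $m_Xm_{-X}$. For some $\delta>0$,
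the functions $V_X(s,\pm x)$ are holomorphic near $\{|s|\le\delta\}\times F$.
Cauchy's estimates give $|v_k(\pm x)|\le K^{k+1}$ on $F$. For paths of bounded
length in $F$, the $k$th term of the series is therefore at most
$K^{k+1}/k!$. Each term is holomorphic on the universal cover of the
complement of the zeros, and the series converges locally uniformly there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $\Omega$ be the complement of the zeros of $m_Xm_{-X}m_Ym_{-Y}$. It is
connected and contains $0$ and $C$. Put
\[
W=V_X+V_{-X}-V_Y-V_{-Y}=\sum_ks^kw_k,\qquad
\mathcal B(z)=\sum_k\int_0^zH_k(x,z)w_k(x)\,dx .
\]
We have $V_{-X}(s,z)=V_X(s,-z)$, and $X,Y$ have the same coefficients $a_n$.
By Proposition~\ref{prop:exp}, $\mathcal B$ vanishes near $0$, hence along
every path in $\Omega$ issued from $0$.

Let $\Gamma$ be such a path, with endpoint $b$. Apply the identity
$e^u=\sum_{l\le k}u^l/l!+\int_0^ue^{u-t}t^k\,dt/k!$ with $u=(h(b)-h(x))/s$.
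For $x$ on $\Gamma$ it gives
\[
s^ke^{(h(b)-h(x))/s}=\sum_{l=0}^ks^{k-l}H_l(x,b)
+\frac1s\int_x^be^{(h(b)-h(z))/s}H_k(x,z)\,z\,dz ,
\]
where the integral follows $\Gamma$. Multiply by $w_k(x)$, integrate over
$\Gamma$ and sum over $k$. For small $s\ne0$, Fubini's theorem yields
\begin{align*}
\int_\Gamma e^{(h(b)-h(x))/s}W(s,x)\,dx
&=\sum_{0\le l\le k}s^{k-l}\int_\Gamma H_l(x,b)w_k(x)\,dx\\
&\qquad+\frac1s\int_\Gamma e^{(h(b)-h(z))/s}\mathcal B(z)\,z\,dz .
\end{align*}
The last integral is zero. With $p=k-l$, the double sum is dominated by
$\sum_{p,l\ge0}|s|^pK^{p+2l+1}/l!$. So the left side stays bounded as
$s\to0$ in $\C$.

Now let $b\in C$. Apply this to a path from $0$ to $b$, and to the same path
followed by $C$, and subtract. With
\[
D(s)=\oint_Ce^{-h(x)/s}W(s,x)\,dx ,
\]
we find that $e^{h(b)/s}D(s)$ is bounded near $0$. Its singularity at $0$ is
thus removable. Choose $b_1,b_2\in C$ with $h(b_1)\ne h(b_2)$. If
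$D\not\equiv0$, then $e^{(h(b_1)-h(b_2))/s}$ is a quotient of two functions
holomorphic at $0$, which is false. So $D=0$ on the connected set
$0<|s|<\delta$, where it is holomorphic. The terms $M''$ in \eqref{eq:V} are
entire in $z$ and do not contribute to $D$. This leaves \eqref{eq:res}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
We may assume $\zeta\ne0$. Take a circle $C$ centred at $\zeta$, of radius at
most $|\zeta|/2$, whose closed disc contains no zero of
$m_Xm_{-X}m_Ym_{-Y}$ other than possibly $\zeta$. Define
\[
\Phi(u)=\frac1{\sqrt{2\pi}}\int_0^ue^{-t^2/2}\,dt,\qquad
\Psi(\sigma,z)=\E\big[\Phi(z/\sigma-\sigma X)\big].
\]
Since $|\Phi(u)|\le|u|e^{|u|^2/2}$, the function $\Psi$ is holomorphic for
$0<|\sigma|^2<\epsilon$ and $z\in\C$. It is odd in $\sigma$. With
$M=M_X(\sigma^2,z)$,
\[
\partial_z\Psi=\frac{e^{-z^2/2s}}{\sigma\sqrt{2\pi}}\,M,\qquad
\partial_\sigma\Psi=-\frac{e^{-z^2/2s}}{\sqrt{2\pi}}\Big(\frac zsM+M'\Big).
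\]
For small $\sigma\neq0$ put
$S_X(\sigma)=\frac1{2\pi i}\oint_C\Psi\,\frac{M'}M\,dz$, which is also odd.
Use $\partial_\sigma(M'/M)=\partial_z(\partial_\sigma M/M)$ and integrate by
parts. Terms which are entire in $z$ drop out, so
\[
\frac{dS_X}{d\sigma}=\frac1{2\pi i}\oint_C
\Big(\partial_\sigma\Psi\,\frac{M'}M-\partial_z\Psi\,\frac{\partial_\sigma M}M\Big)dz
=-\frac{R_X(C,\sigma^2)}{\sqrt{2\pi}} .
\]
By Theorem~\ref{thm:res}, $S_X+S_{-X}-S_Y-S_{-Y}$ is constant on a punctured
disc. Being odd, it is zero.

Let $\sigma=t\zeta$ with $t\downarrow0$. On $C$ we have
$|\arg(z/\sigma)|\le\pi/6$ and $|z/\sigma|\to\infty$. So
$\Phi(z/\sigma)\to1/2$ and $e^{-z^2/2s}\to0$, uniformly on $C$. Moreover
\[
\Psi(\sigma,z)-\Phi(z/\sigma)
=-\frac{\sigma e^{-z^2/2s}}{\sqrt{2\pi}}\int_0^1M_X'(u^2s,uz)\,du\longrightarrow0
\]
uniformly on $C$. By the argument principle, $S_X(t\zeta)\to n_X(\zeta)/2$.
The same holds for $-X$, $Y$ and $-Y$, and the claim follows.
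\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
The even entire functions $m_Xm_{-X}$ and $m_Ym_{-Y}$ have order at most $2$
and equal $1$ at $0$. By Corollary~\ref{cor:count} they have the same zeros,
with multiplicities. By Hadamard's factorization theorem, their quotient is
$e^{cz^2}$. Comparing coefficients of $z^2$ gives $c=\Var[X]-\Var[Y]$, which
is zero by \eqref{eq:an}. Hence $m_Xm_{-X}=m_Ym_{-Y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
This can be deduced from Theorem~\ref{thm:modulus} and the formula of
\cite{Led}. Here is a direct argument. Centre $X$ and $Y$, and let $m_e,m_o$
be the even and odd parts of $m_Y$. Theorem~\ref{thm:modulus} gives
$m_e^2-m_o^2=m_X^2$, so it suffices to prove that $m_o=0$.

Otherwise $m_o=cz^d+O(z^{d+2})$ with $c\ne0$ real and $d\ge3$, and then
$m_e-m_X=O(z^{2d})$. Put $\Delta=M_Y-M_X$ and $\rho=M_X'/M_X$. Expanding
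$M_Y'=\rho M_Y+(\Delta'-\rho\Delta)$ gives the exact identity
\begin{equation}\label{eq:diff}
V_X-V_Y=-\Delta''+(2\rho\Delta'-\rho^2\Delta)+\frac{(\Delta'-\rho\Delta)^2}{M_Y}.
\end{equation}
By \eqref{eq:an}, the expansion of $\mmse(X,s)-\mmse(Y,s)$ is obtained by
setting $(s,z)=(\sigma^2,\sigma N)$ in \eqref{eq:diff}, expanding in $\sigma$
and taking the mean of each coefficient.

Let $\Delta_e,\Delta_o$ be the even and odd parts of $\Delta$ in $z$. By
\eqref{eq:hermite} at $\zeta=0$,
\[
\Delta_o=c\sigma^d\He_d(N)+O(\sigma^{d+2}),\qquad\Delta_e=O(\sigma^{2d}),
\]
and each derivative in $z$ lowers the order by one. Also $\rho$ is odd in $z$
and is $O(\sigma)$. The first term of \eqref{eq:diff} contributes nothing,
since $\Delta''(0,0)=0$ and $\E[\He_j(N)]=0$ for $j\ge1$. In the second term,
$\Delta_o$ contributes an odd function of $z$ and $\Delta_e$ contributes
$O(\sigma^{2d})$. The third term begins with
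$c^2d^2\sigma^{2d-2}\He_{d-1}(N)^2$. Therefore
\[
\mmse(X,s)-\mmse(Y,s)=c^2d^2(d-1)!\,s^{d-1}+O(s^d),
\]
contrary to Assumption A.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:split}]
By \eqref{eq:hermite}, $\sigma^{-n}M(\sigma^2,\zeta+\sigma w)$ is holomorphic
in $(\sigma,w)$. At $\sigma=0$ it is a non-zero multiple of $\He_n(w)$. The
implicit function theorem gives the $n$ functions $z_\eta$, and shows that
$\sigma^{1-n}M'(s,z_\eta)$ is holomorphic and non-zero at $\sigma=0$. By
Rouch\'e's theorem there is no other zero near $\zeta$. Since
$z_\eta^2=\zeta^2+2\zeta\eta\sigma+O(\sigma^2)$, we obtain \eqref{eq:r}.

If $n=1$, the zero $z(s)$ is holomorphic in $s$. Denote $d/ds$ by a dot. Along
the zero we have $\dot z=M''/(2M')$ and
\begin{equation}\label{eq:along}
\frac d{ds}M^{(j)}(s,z(s))=-\tfrac12M^{(j+2)}+\dot z\,M^{(j+1)} .
\end{equation}
Write $\phi_j=\phi^{(j)}(\zeta)$. At $(0,\zeta)$ we have $M'=e^{\phi_0}$ and
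\[
\frac{M''}{M'}=2\phi_1,\qquad\frac{M'''}{M'}=3(\phi_2+\phi_1^2),\qquad
\frac{M^{(4)}}{M'}=4(\phi_3+3\phi_1\phi_2+\phi_1^3).
\]
So \eqref{eq:along} gives, at $s=0$,
\[
\dot z=\phi_1,\qquad\frac d{ds}\log M'=\tfrac12\phi_1^2-\tfrac32\phi_2,
\qquad\ddot z=-\phi_3 .
\]
Hence
$-(z^2-\zeta^2)/2s=-\zeta\phi_1-\frac s2(\phi_1^2-\zeta\phi_3)+O(s^2)$.
Adding $\log M'$ proves \eqref{eq:simple}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:two}]
Suppose that $n_X=n_{-X}$ everywhere. Then $m_X(z)/m_X(-z)=e^{P(z)}$ with
$\deg P\le2$ and $P(0)=0$. Changing $z$ to $-z$ shows that $P$ is odd, hence
linear, and so $X$ is symmetric. Therefore there is $\zeta\ne0$ with
$n:=n_X(\zeta)>n_{-X}(\zeta)$.

Apply Theorem~\ref{thm:res} to a small circle around $\zeta$, and group the
residues \eqref{eq:r} according to $\eta$. This gives a finite sum
\[
\sum_\eta G_\eta(\sigma)\,e^{-\zeta\eta/\sigma}=0,
\]
with each $G_\eta$ holomorphic at $0$. Along $\sigma=-t\zeta$,
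$t\downarrow0$, the exponentials equal $e^{\eta/t}$. The largest $\eta$ with
$G_\eta\not\equiv0$ would dominate the sum, so every $G_\eta$ vanishes
identically.

Let $n^*$ be the largest of $n_{\pm X}(\zeta)$ and $n_{\pm Y}(\zeta)$. Only
the functions vanishing to order $n^*$ contribute to $G_{\eta_{n^*}}$, and
each contributes one non-zero term. So there are at least two of them. They
cannot include both $m_Y$ and $m_{-Y}$, since Corollary~\ref{cor:count} gives
$n_Y(\zeta)+n_{-Y}(\zeta)<2n\le2n^*$. Nor can they include $m_{-X}$. Hence
they are $m_X$ and exactly one of $m_{\pm Y}$, which we may take to be $m_Y$.
Corollary~\ref{cor:count} now gives $n_{-Y}(\zeta)=n_{-X}(\zeta)$, and
$G_{\eta_n}\equiv0$ is the equality of the leading residues.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:cauchy}]
By \eqref{eq:shift}, replacing $X$ by $X+c$ adds $cs$ to the leading zero and
preserves the leading residue. So we may assume $c=0$. Let $s$ range over a
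small disc close to $0$ and not containing it, and fix a branch of $\sqrt s$
there. Then $D=M_X-M_Y$ satisfies $D=D'=0$ along the common leading zero.
Formula \eqref{eq:along} uses only the heat equation, so it holds for $D$. By
induction, all derivatives $D^{(j)}$ vanish along that zero. Hence
$D(s,\cdot)\equiv0$ for $s$ in the disc, and so for all $s$. In particular
$m_X=m_Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Choose a circle $C$ around $\zeta$ whose closed disc contains no other zero
of the functions $M_Z^\infty(0,\cdot)$. Choose $\delta>0$ so that the
$M_Z^\infty$ do not vanish on $\{|s|\le\delta\}\times C$, and so that
Lemma~\ref{lma:split} describes all their zeros inside $C$ for
$0<|s|<\delta$. List these zeros as $z_1(\sigma),\dots,z_L(\sigma)$, with one
entry for each zero of each of the four functions. Let $z_1,z_2$ be the two
leading zeros in the statement.

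For large $j$, uniform convergence shows that the $M_Z$ do not vanish on
$\{|s|\le\delta\}\times(C+i\tau_j)$. Thus \eqref{eq:res} holds on
$C+i\tau_j$ for $0<|s|<\delta$, with $\delta$ independent of $j$.

Fix $\sigma$ with $0<|\sigma|^2<\delta$. By Hurwitz's theorem, for large $j$
the zeros inside $C+i\tau_j$ are simple and have the form $i\tau_j+z_{l,j}$,
with $z_{l,j}\to z_l$. The corresponding values of $\lambda_jM_Z'$ have
non-zero limits. Multiplying \eqref{eq:res} by $\lambda_je^{-\tau_j^2/2s}$
therefore gives
\[
\sum_{l=1}^LA_{l,j}\,e^{-i\tau_jz_{l,j}/s}=0,
\]
where each $A_{l,j}$ has a finite non-zero limit. The $l$th term has modulus
$\exp\big(\tau_j(\mathrm{Im}(z_l/s)+o(1))\big)$. So the maximum of
$\mathrm{Im}(z_l/s)$ over $l$ is attained at least twice.

If $z_l$ corresponds to the Hermite root $\eta$, then
\[
\mathrm{Im}(z_l/s)=\mathrm{Im}(\zeta/s)+\eta\,\mathrm{Im}(1/\sigma)+O(1).
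\]
The largest value of $\eta$ occurs for $l=1,2$ only. Hence
$\mathrm{Im}((z_1-z_2)/s)=0$ on the non-empty open set where
$\mathrm{Im}(1/\sigma)$ is sufficiently large. The holomorphic function
$(z_1-z_2)/s$ is therefore a real constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $X$ is discrete, then $\varphi_X$ is almost periodic, so
$\limsup_{\tau\to\infty}|\varphi_X(\tau)|=1$. Assume only this last property.
By Theorem~\ref{thm:modulus}, there are $\tau_j\to+\infty$ such that
$\varphi_Z(\tau_j)\to\omega_Z$ with $|\omega_Z|=1$, for each
$Z\in\{X,-X,Y,-Y\}$. Then
\[
\E\big|e^{i\tau_jZ}-\omega_Z\big|^2
=2-2\,\mathrm{Re}\big(\overline{\omega_Z}\,\varphi_Z(\tau_j)\big)\longrightarrow0 .
\]
By the Cauchy--Schwarz inequality, $M_Z(s,z+i\tau_j)\to\omega_ZM_Z(s,z)$
locally uniformly on $\{|s|<\epsilon\}\times\C$.

By part (a) we may assume that $X$ is not symmetric. Choose $\zeta$ and the
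sign of $Y$ by Lemma~\ref{lma:two}. Proposition~\ref{prop:high}, with
$\lambda_j=1$, shows that the leading zeros of $M_X$ and $M_Y$ at $\zeta$
differ by $cs$ with $c$ real. Lemma~\ref{lma:cauchy} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Since $\mmse(tX,s)=t^2\mmse(X,t^2s)$, we may assume $[a,b]=[-1,1]$. By
Theorem~\ref{thm:modulus}, $|Y_2-Y_1|\le2$ almost surely, so we may translate
$Y$ into $[-1,1]$.

\emph{Step 1: the large zeros.} Put $\alpha=\frac12\log(f(-1)/f(1))\ne0$.
Integration by parts and the Riemann--Lebesgue lemma give
\begin{equation}\label{eq:sinh}
z\,m_X(z)=2\sqrt{f(1)f(-1)}\,\sinh(z-\alpha)+o\big(e^{|\mathrm{Re}\,z|}\big),
\qquad|z|\to\infty .
\end{equation}
By Rouch\'e's theorem, all but finitely many zeros of $m_X$ are simple, and
they consist of points $\zeta_k=\alpha+i\pi k+o(1)$, $k\ge k_0$, and their
conjugates. Recall that $m_Ym_{-Y}=m_Xm_{-X}$ and
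$m_{-Y}(z)=\overline{m_Y(-\bar z)}$. So, for large $k$, exactly one of
$\zeta_k$ and $-\bar\zeta_k$ is a zero of $m_Y$, and only the other is a zero
of $m_{-Y}$. These zeros are simple, and $m_{\pm Y}$ have no other large zeros
in the upper half-plane. Call $k$ \emph{kept} if $m_Y(\zeta_k)=0$, and
\emph{reflected} otherwise.

\emph{Step 2: all large $k$ have the same type.} Otherwise there are
$k_j\to\infty$, of constant parity, with $k_j$ kept and $k_j+1$ reflected.
Take $\tau_j=\lambda_j=\pi k_j$.

For $Z\in\{X,-X,Y,-Y\}$, the function $zm_Z(z)$ has exponential type at most
$1$. It is bounded on the imaginary axis, where $|m_Z|=|m_X|$. By the
Phragm\'en--Lindel\"of theorem, $|m_Z(z)|\le Ke^{|\mathrm{Re}\,z|}/(1+|z|)$.
Thus
\[
|\tau_j\,m_Z(z+i\tau_j)|\le K(1+|z|)e^{|z|}.
\]
Since $M_Z(\sigma^2,z)=\E[m_Z(z+i\sigma N)]$, the functions
$\tau_jM_Z(s,z+i\tau_j)$ are locally bounded. By Montel's theorem they
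converge, along a subsequence, to solutions $M_Z^\infty$ of the heat equation.
By \eqref{eq:sinh}, $M_X^\infty$ is a non-zero multiple of
$e^{-s/2}\sinh(z-\alpha)$. The other limits are not identically zero, since at
$s=0$ all four have the same modulus on the imaginary axis.

By Hurwitz's theorem, $M_X^\infty(0,\cdot)$ and $M_Y^\infty(0,\cdot)$ have a
simple zero at $\alpha$, and the other two limits do not vanish there. The
zero of $M_X^\infty$ stays at $\alpha$. So Proposition~\ref{prop:high} gives
$M_Y^\infty(s,\alpha+cs)=0$ for some $c\in\R$. The heat solution
$T_{-c}M_Y^\infty$ then vanishes at $z=\alpha$ for all $s$. By the heat
equation, so do all its even derivatives in $z$. It is thus odd about
$\alpha$, and the zero set of $M_Y^\infty(0,\cdot)$ is symmetric about
$\alpha$.

This zero set contains $-\alpha+i\pi$, because $k_j+1$ is reflected. Hence it
contains $3\alpha-i\pi$. But by Hurwitz's theorem all its points have real
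part $\pm\alpha$, a contradiction.

\emph{Step 3: no zero is reflected.} Replacing $Y$ by $-Y$ if necessary, we
may assume that all large $k$ are kept. Hadamard's theorem gives
$m_Y(z)=e^{cz}Q(z)m_X(z)$ with $Q$ rational. Let $q=(Q'/Q)'$. For large $k$,
Theorem~\ref{thm:res} on a small circle around $\zeta_k$ says that $M_X$ and
$M_Y$ have the same residue there. Comparing the coefficients of $s$ in
\eqref{eq:simple} gives
\[
\zeta_k\,q'(\zeta_k)-3q(\zeta_k)=0 .
\]
A rational function with infinitely many zeros vanishes identically, so $q$
is a multiple of $z^3$. But $q$ has a double pole at every zero and every
pole of $Q$. Hence $Q$ is constant, and $m_Y(z)=e^{cz}m_X(z)$ with
$c=\E[Y]-\E[X]$. Thus $Y$ has the law of $X+c$.
\end{proof}

\end{document}
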